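\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\def\pr{{\bf P}}
\def\ex{{\bf E}}
\def\F{{\cal F}}
\def\M{{\cal M}}
\def\eps{\epsilon}
\def\la{\lambda}
\def\Gf{G_{\rm final}}
\def\Bin{{\rm Bin}}
\def\Po{{\rm Po}}
\def\tO{\widetilde O}
\title{The final graph of the random $d$-process\\ for every degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random $d$-process adds uniformly random edges to $n$ vertices for as long as this is possible without creating a degree larger than $d$. Erd\H os asked for the limiting distribution of the number $K$ of vertices that finish with degree less than $d$. For fixed $d$, Ruci\'nski and Wormald answered the question and found the asymptotic probability that the process stops short of $\lfloor dn/2\rfloor$ edges. We treat every $d=d(n)$ with $2\le d\le n-2$. For $d=o(\log n)$ we extend their formula and find the asymptotics of $\pr(K=k)$ for each $k$, which solves a problem they posed. For $d$ of order $\log n$ we obtain a limit law in terms of Kingman's coalescent. For all larger $d$ we prove that $K$ is asymptotically normal.
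\end{abstract}

\section{Introduction}

Take $n$ vertices and a degree bound $d$. The \emph{$d$-process} begins with no edges. A vertex is \emph{unsaturated} while its degree is below $d$, a pair of non-adjacent unsaturated vertices is \emph{available}, and each step turns a uniformly random available pair into an edge. When no available pair is left we have the final graph $\Gf$. Write $K$ for the number of its unsaturated vertices; these are pairwise adjacent. The process \emph{saturates} if $\Gf$ has $\lfloor dn/2\rfloor$ edges. Let $F$ be the event that it does not, and let $F_k$ be the event $K=k$.

Limits are taken as $n\to\infty$, logarithms are natural, and a.a.s.\ means with probability tending to 1. Erd\H os asked for the limiting distribution of $K$. Ruci\'nski and Wormald~\cite{RW92} showed that for fixed $d$ the process a.a.s.\ saturates, and later they sharpened this as follows.

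\begin{theorem}[\cite{RW23}]\label{t:old}
For fixed $d\ge2$,
\begin{equation}\label{old}
\pr(F)\sim\begin{cases}(d-1)/\log n&\text{if $dn$ is even},\\ (d-1)(d-2)/\log^2n&\text{if $dn$ is odd}.\end{cases}
\end{equation}
\end{theorem}

In the last section of~\cite{RW23} they pose the problem of estimating $\pr(F_k)$, and suggest studying the case $d\to\infty$. In this paper we solve that problem and answer the question of Erd\H os for all $2\le d\le n-2$, the other values of $d$ being trivial. There are three ranges.

Call $r_v=d-\deg v$ the \emph{residue} of a vertex $v$, and call the multiset of positive residues in $\Gf$ the \emph{outcome}. Put $[x]_k=x(x-1)\cdots(x-k+1)$ and $(2k-1)!!=1\cdot3\cdots(2k-1)$.

\begin{theorem}\label{t:small}
Let $2\le d=o(\log n)$. Then \eqref{old} holds, and so do the following, for each fixed $k\ge1$ with $k\le d$.
\begin{enumerate}[(i)]
\item We have
$$
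\pr(F_k)=(1+o(1))\frac{(2k-1)!!}{k!}\left(\frac{[d-1]_{k-1}}{\log^{k-1}n}\right)^{k}\times
\begin{cases}1&\text{if $dn-k$ is even},\\ k(d-k)/\log n&\text{if $dn-k$ is odd}.\end{cases}
$$
\item Fix $j_1,\dots,j_k\ge1$, of which $k_j$ are equal to $j$. If $\sum j_i\equiv dn\pmod2$ and all $j_i\le d-k+1$, then the outcome is $\{j_1,\dots,j_k\}$ with probability asymptotic to
$$
\frac{(2k-1)!!}{\prod_jk_j!}\prod_{i=1}^k\frac{[d-1]_{j_i+k-2}}{\log^{j_i+k-2}n}.
$$
Otherwise this outcome is impossible.
\end{enumerate}
\end{theorem}

For the second range, let $E_2,E_3,\dots$ be independent exponential variables, $E_i$ having rate $\binom i2$. For $0<\rho<1$ put
$$
Y=\min\Big\{k\ge1:\sum_{i>k}E_i\le2\log(1/\rho)\Big\}.
$$
This is the number of blocks of Kingman's coalescent~\cite{Kin} at time $2\log(1/\rho)$. Given $Y$, let $Y'$ have distribution $\Bin(Y,(1+\rho)/2)$.

\begin{theorem}\label{t:crit}
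Let $d/\log n\to c\in(0,\infty)$, with the parity of $dn$ fixed, and define $\rho\in(0,1)$ by $1/\rho-1+\log\rho=1/c$. Take $Y'$ independent variables, each equal to $j\ge1$ with probability $(1-\rho)\rho^{j-1}$, and condition on their sum having the parity of $dn$, an event of probability $1/2$. The outcome converges in distribution to this random multiset. In particular, for $k\ge0$,
$$
\pr(F_k)\to\Big(1+(-1)^{dn+k}\Big(\frac{1-\rho}{1+\rho}\Big)^k\Big)\pr(Y'=k),
$$
and
$$
\pr(F)\to\begin{cases}1-2\,\ex\big[\big(\frac{1-\rho}2\big)^Y\big]&\text{if $dn$ is even},\\[1mm]
1-2(1+\rho)\,\ex\big[Y\big(\frac{1-\rho}2\big)^Y\big]&\text{if $dn$ is odd}.\end{cases}
$$
\end{theorem}

For the third range, put $m=n-1-d$ and define $y_*\in(0,1)$ and $\kappa$ by
$$
\int_0^{y_*}\frac{dy}{\pr(\Bin(n-2,y)<d)}=1,\qquad \kappa=n\,\pr(\Bin(n-1,y_*)<d).
$$

\begin{theorem}\label{t:large}
Let $d/\log n\to\infty$ and $d\le n-2$.
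\begin{enumerate}[(i)]
\item If $m\to\infty$, then $(K-\kappa)/\sqrt\kappa$ converges in distribution to ${\cal N}(0,1/3)$, and
$$
\kappa\sim\sqrt{\frac{dn}{m\log(mn/d)}}.
$$
Moreover, $\Gf$ a.a.s.\ has $\frac{dn}2-(1+o(1))\frac d{2\log(mn/d)}$ edges.
\item If $m$ is fixed, then $(K-\kappa)/\sqrt n$ converges in distribution to ${\cal N}(0,v_m)$ for some $v_m>0$, and $\kappa/n\to\pr(\Po(\mu_*)>m)$, where $\mu_*$ is the positive root of
$$
\mu=\int_\mu^\infty\Big(\frac1{\pr(\Po(t)\ge m)}-1\Big)dt.
$$
\end{enumerate}
\end{theorem}

For example, $\kappa\sim\sqrt{n/\log n}$ when $d\sim n/2$, and $\kappa\sim\frac12(1-\log2)n$ when $d=n-2$. Both limits of $\pr(F)$ in Theorem~\ref{t:crit} lie strictly between 0 and 1, so passing to subsequences gives the threshold for saturation.

\begin{corollary}
Let $2\le d\le n-2$. Then $\pr(F)\to0$ if and only if $d/\log n\to0$, and $\pr(F)\to1$ if and only if $d/\log n\to\infty$.
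\end{corollary}

The earlier results on the final graph that we know of keep $d$ fixed as $n\to\infty$. Hofstad~\cite{Hof} and Ruci\'nski and Wormald~\cite{RW23} found when the last vertex of each degree disappears. R\'ath, Sz\H oke and Warnke~\cite{RSW} identified the local limit. The integral defining $y_*$ is a binomial version of the Poisson time change that occurs in their work. Molloy, Surya and Warnke~\cite{MSW} showed that with sufficiently unequal degree bounds the final graph is far from uniform, and Harangi and M\'arton~\cite{HM} recently proved this for the $d$-process itself when $d\ge31$.

Our proofs borrow several ideas. The comparison of degrees with independent Poisson variables in Section~\ref{s:counts} is modelled on the balls-in-bins process of~\cite{RW23}, and Lemma~\ref{l:survival} is a form of the Survival Lemma proved there. Switchings were applied to histories of the process in~\cite{MSW}. The thinning relation between coalescing and annihilating particles in Section~\ref{s:crit} is known; see~\cite{AS,GPTZ}. The test functions in Section~\ref{s:step} are chosen as in Stein's method~\cite{St}. Sections~\ref{s:small} and~\ref{s:crit} prove Theorems~\ref{t:small} and~\ref{t:crit}. Sections~\ref{s:step} and~\ref{s:large} prove Theorem~\ref{t:large} and do not depend on those two.

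\subsection{Moving the ends of edges}

Let $G_s$ be the graph with $s$ edges. Write $V$ for its set of unsaturated vertices, $H$ for the graph induced on $V$, and
$$
U=|V|,\qquad R=\sum_vr_v=dn-2s,\qquad A=\binom U2-e(H).
$$
Thus $A$ counts the available pairs. We add the subscript $s$ when necessary. The \emph{state} consists of $H$ and the residues of its vertices, renamed $1,\dots,U$ in increasing order. The states form a Markov chain whose transitions do not involve $n$ or $d$.

A \emph{history} is a possible sequence of the first $s$ edges. Its probability is $\prod_{i<s}A_i^{-1}$. Let $\F_s$ be the $\sigma$-field generated by $(U_i,A_i)_{i\le s}$. Given $\F_s$, all histories consistent with it are equally likely.

\begin{lemma}\label{l:switch}
Alter a history in one of the following ways, putting each new edge in the position of the edge it replaces.
\begin{enumerate}[(a)]
\item Choose distinct $u,v\in V$ and some other vertices $z$, each adjacent to exactly one of $u,v$. For each of them replace $uz$ by $vz$, or $vz$ by $uz$.
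\item Replace an edge of $H$ by an available pair.
\end{enumerate}
If all vertices of $V$ still have degree less than $d$, the result is a history with the same $(U_i,A_i)_{i\le s}$, and hence with the same probability.
\end{lemma}
\begin{proof}
No edge is repeated. The vertices of $V$ are unsaturated throughout both sequences, and every other vertex has the same degree in both at all times. So each $V_i$ is unchanged. A new edge lies inside $V_i$ exactly when the edge it replaces does, so each $e(H_i)$ is unchanged too.
\end{proof}

\section{Degree counts late in the process}\label{s:counts}

In this section we use continuous time, adding each available pair at rate $1/U$. Let $U^{(j)}$ be the number of vertices of residue at least $j$, and put
$$
\beta_j(t)=n\pr(\Po(t)\le d-j),\qquad\beta=\beta_1,\qquad q(t)=-\beta'(t)/\beta(t)=1-\beta_2(t)/\beta_1(t).
$$
The function $q$ is increasing, $-\beta_j'\le\beta_j$, and log-concavity of the Poisson law gives $\beta_{j+1}\le(1-q)\beta_j$.

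\begin{lemma}\label{l:counts}
Let $Q=2+d/\log n$, let $\omega\to\infty$ with $Q^{100}\le\omega\le n^{1/3}$, and define $\la$ by $\beta(\la)=\omega$. With probability $1-O(\omega^{-1/4})$, at time $\la$,
\begin{enumerate}[(i)]
\item $|U^{(j)}-\beta_j(\la)|\le\omega^{4/5}$ for all $j\ge1$;
\item all residues are at most $2+2q(\la)^{-1}\log\omega$, and $\Delta(H)\le\omega^{0.1}$.
\end{enumerate}
If $d=O(\log n)$ and $D$ is fixed, then outside a further event of probability $O(\beta_{D+1}(\la))$, all residues and $\Delta(H)$ are at most $D$.
\end{lemma}
\begin{proof}
We have $\la=O(Q\log n)$ and $\log(n/\beta(t))\le tq(t)$. So $1/q(t)=O(Q)$ whenever $t\le\la$ and $\beta(t)\le\sqrt n$. Splitting the integral where $\beta=\sqrt n$, we get for fixed $a>0$ and $t\le\la$
\begin{equation}\label{int}
\int_0^t\beta^{-a}=O\big(Q\beta(t)^{-a}+Q\log n\cdot\max\{\beta(t),\sqrt n\}^{-a}\big)=O(\beta(t)^{0.02-a}).
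\end{equation}

Let $\tau$ be the infimum of the times $t$ at which $U<\beta(t)/4$ or $\Delta(H)>\beta(t)^{0.1}$. Modify the process after $\tau$: add no more edges, and let each positive residue decrease independently at rate 1. We work with this modified process up to time $\la$.

Fix a set $S$ of boundedly many vertices. The residue of an unsaturated $v\in S$ decreases at rate at most 1. Even if edges inside $S$ are disregarded, it decreases at rate at least $1-\beta(t)^{-0.8}$. A pair $e\subseteq S$ is added at rate at most $4/\beta(t)$. Events of the last two kinds that belong to different vertices or pairs are never simultaneous. By randomly discarding events and adding dummy ones, we therefore obtain independent Poisson processes $Z_v$ and $Z_e$, of intensities exactly $1-\beta(t)^{-0.8}$ and $4/\beta(t)$, with two properties. Each point of $Z_v$ lowers $r_v$, if it is positive, without using an edge inside $S$; and $e$ can be added only at a point of $Z_e$.

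By \eqref{int} and $-\beta_j'\le\beta_j$, we have $n\pr(Z_v(t)\le d-j)\le(1+O(\beta^{-3/4}))\beta_j$. Taking $|S|=1$ and 2, at time $t$ we get
$$
\beta_j\le\ex U^{(j)}\le(1+O(\beta^{-3/4}))\beta_j,\qquad \ex[U^{(j)}]_2\le(1+O(\beta^{-3/4}))\beta_j^2.
$$
So the variance is $O(\beta^{5/4})$, and
\begin{equation}\label{cheb}
\pr(|U^{(j)}-\beta_j|>\beta^{4/5})=O(\beta^{-0.35}).
\end{equation}

Cut $[0,\la]$ into intervals at the times when $\beta=2^i\omega$, and consider the interval ending at $t$. If $U\ge\beta(t)/2$ at time $t$, then $U\ge\beta/4$ throughout the interval. A star that lies in $H$ at some time in the interval has its vertices unsaturated at the start and its edges present at the end. Hence the expected number of such stars with 20 leaves is
$$
O\Big(\beta(t)^{21}\Big(\int_0^t\beta^{-1}\Big)^{20}\Big)=O(\beta(t)^{1.4}).
$$
A vertex of degree at least $\beta(t)^{0.1}$ in $H$ yields at least a constant times $\beta(t)^2$ of them. Markov's inequality and \eqref{cheb}, summed over the intervals, give $\pr(\tau\le\la)=O(\omega^{-0.35})$.

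The bound on residues in (ii) fails with probability $O(1/\omega)$, as $\beta_j(\la)\le\omega e^{-(j-1)q(\la)}$. This leaves $O(\omega^{0.02})$ values of $j$ to be checked in (i), and \eqref{cheb} deals with them.

Finally let $d=O(\log n)$, so that $\int_0^\la\beta^{-1}=O(1/\omega)$ by \eqref{int}. We know that $\ex U^{(D+1)}=O(\beta_{D+1})$. The centre $v$ of a star in $H$ with $D$ leaves has $Z_v(\la)\le d-1-D$. So the expected number of these stars is $O(\beta_{D+1}\,\omega^D\omega^{-D})$.
\end{proof}

Under (i) and (ii), $R=\sum_j\beta_j(\la)+O(\omega^{0.82})$. A further $O(\omega^{0.85})$ steps cannot turn $H$ into a clique, so we may pass to a prescribed step.

\begin{corollary}\label{c:counts}
In Lemma~\ref{l:counts}, let $R_0\equiv dn\pmod 2$ satisfy $\omega^{0.85}\le\sum_j\beta_j(\la)-R_0\le2\omega^{0.85}$. With probability $1-O(\omega^{-1/4})$ the process reaches $R=R_0$, and at that step $U=\omega+O(\omega^{0.85})$, $e(H)=O(\omega^{1.1})$, and the residues obey the bound in (ii).
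\end{corollary}

\section{Probability of each outcome for small $d$}\label{s:small}

Fix $D$ and call a state \emph{bounded} if $r_v+\deg_Hv\le2D$ for all $v\in V$. This property is preserved by the process. It implies that $U\le R\le2DU$, and that the process continues while $R>4D^2$. In the next two lemmas we start from a bounded state with $R=R_0\to\infty$, and put $L=\log R_0$.

\begin{lemma}\label{l:survival}
For fixed $k$, the probability that $k$ given vertices are all unsaturated when the total residue is $R\ge1$ is $O(L^{2Dk}(R/R_0)^k)$. The probability that they are all unsaturated at the end is $O(L^{2Dk}R_0^{-k})$.
\end{lemma}
\begin{proof}
We may assume that $R$ exceeds a large constant. While the $k$ vertices are unsaturated, they meet $kU-O(1)$ available pairs. So step $i$ hits them with conditional probability at least $p_i=2k/R_i-O(R_i^{-2})$. If $J$ is the number of hits, the expectation of $L^{-J}$ on the event of survival is at most
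$$
\prod_i\big(1-(1-1/L)p_i\big)=O((R/R_0)^k).
$$
On that event $J\le2Dk$.
\end{proof}

\begin{lemma}\label{l:isolate}
Suppose that $O(\rho R_0)$ vertices have residue at least 2, where $\rho L^{2D+1}\to0$. Fix $k$, and let $S$ be an independent $k$-set in $H$ whose total residue has the parity of $R_0$. The probability that no edge is added between $S$ and $V\setminus S$, and that all of $V\setminus S$ becomes saturated, is $(1+o(1))(2k-1)!!\,R_0^{-k}$, uniformly in the state and in $S$.
\end{lemma}
\begin{proof}
Run the process on $V\setminus S$ alone, with parameters $U',R',A'$. Let $e'=O(1)$ be the number of initial edges between $S$ and its currently unsaturated vertices. Steps inside $S$ have no effect on the event in question. So its probability is the expectation, in the smaller process, of
\begin{equation}\label{prod}
{\bf 1}\{\text{all vertices become saturated}\}\prod_{\text{steps}}\frac{A'}{A'+kU'-e'}.
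\end{equation}
Call the state with $R'=2t$ \emph{ideal} if all residues are 1, there are no edges, and $e'=0$. The factor is then $(2t-1)/(2t-1+2k)$. The product of these ideal factors over all $t$ telescopes, and is asymptotic to $(2k-1)!!\,R_0^{-k}$. In general every factor is at most 1, and for large $t$ its ratio to the ideal factor is
$$
\exp\big(-2k(1/U'-1/R')+O(t^{-2})\big).
$$
Hence the ratio of \eqref{prod} to the ideal product is bounded, and it suffices to show that this ratio tends to 1 in probability.

By Lemma~\ref{l:survival}, $\ex(R'-U')=O(\rho L^{2D}R')$ at each step. So $\sum(1/U'-1/R')$ has expectation $O(\rho L^{2D+1})=o(1)$. Now fix a large $T$. By the same lemma, a.a.s.\ none of the following remains unsaturated until $R'=2T$: a vertex of initial residue at least 2, a neighbour of $S$, or both ends of one of the $O(R_0)$ initial edges. A new edge stays in $H$ only if both its ends had residue at least 2. So a.a.s.\ the state at $R'=2T$ is ideal, and then all later states are ideal as well. The ratio is thus a.a.s.\ $1+O(1/T)+o(1)$, and $T$ is arbitrary.
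\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:small}]
The impossibility claim in (ii) follows from parity and the fact that the final unsaturated vertices form a clique. Define the \emph{weight} of an outcome $\{j_1,\dots,j_k\}$ to be $\sum_i(j_i+k-2)$. Fix $x\ge0$ and put $\rho=d/\log n$. We prove (ii) for outcomes of weight $x$, and show that the weight exceeds $x$ with probability $o(\rho^x)$.

Apply Lemma~\ref{l:counts} with $\omega=\rho^{-5(x+2)}$ and $D=6(x+2)$. Since $\omega=n^{o(1)}$ and $d=o(\log n)$, we have $\la\sim\log n$. Hence for fixed $j$ we have $\beta_j=O(\omega\rho^{j-1})$, and if $j\le d$ then
\begin{equation}\label{nj}
\beta_j-\beta_{j+1}\sim\omega[d-1]_{j-1}/\log^{j-1}n=\Theta(\omega\rho^{j-1}).
\end{equation}
With probability $1-O(\rho^{x+2})$, the state at time $\la$ is bounded and $U^{(j)}=\beta_j+O(\omega\rho^{x+2})$ for all $j$. Condition on such a state. Then $R_0\sim\omega$, $L=O(\log(1/\rho))$ and $K\le2D$.

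We sum over the possible final unsaturated sets $S$, of size $k\le 2D$. There are $O(\omega^{k-1})$ such sets that contain an edge at time $\la$, and $O(\omega^k\rho^{x+1})$ that have $\sum_{v\in S}(r_v-1)>x$ at that time. By Lemma~\ref{l:survival}, together they contribute $O(\rho^{x+1}L^{O(1)})=o(\rho^x)$.

Any other $S$ is independent, so each of its vertices must gain $k-1$ edges inside $S$. Its outcome therefore has weight at most $x$. It yields a given outcome $\{j_1,\dots,j_k\}$ of weight $x$ precisely when its residues at time $\la$ are the numbers $j_i+k-1$ and the event of Lemma~\ref{l:isolate} occurs. (On that event all pairs inside $S$ are eventually added.) Counting these sets by \eqref{nj} gives (ii).

For the remaining claims we only need the outcome of least weight. Within $F_k$ it is $\{1,\dots,1\}$ or $\{2,1,\dots,1\}$, according to parity; in the second case $F_k$ is empty if $d=k$. Within $F$ it is $\{2\}$ for even $dn$ and $\{3\}$ for odd $dn$.
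\end{proof}

\section{The critical window}\label{s:crit}

Assume the hypotheses of Theorem~\ref{t:crit}, and write $q=1-\rho$ and $e=e(H)$. All values of $R$ in this section have the parity of $dn$. There are finitely many states with a given $R$. So every subsequence has a further subsequence along which the probability of visiting each state converges. This gives measures $\mu_R$, of mass $|\mu_R|\le1$, on the states with total residue $R$. One step of the chain, applied to the non-final states, takes $\mu_R$ to $\mu_{R-2}$.

Call any such family of measures \emph{regular} if
\begin{enumerate}
\item[(R1)] among states with $U\le R-2$, the $\mu_R$-measure of a state depends only on $U$ and $e$;
\item[(R2)] for every $\eps>0$, $\mu_R\{|U/R-q|<\eps,\ e<\eps R^2\}\to1$ as $R\to\infty$.
\end{enumerate}
We show that the $d$-process gives a regular family and that there is only one, and then identify it using a simpler process.

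\begin{lemma}\label{l:regular}
Every limit family of the $d$-process is regular.
\end{lemma}
\begin{proof}
If $\omega=n^{o(1)}$ in Lemma~\ref{l:counts}, then Stirling's formula gives $d/\la\to\rho$. Hence $q(\la)\to q$ and $\sum_j\beta_j\sim\omega/q$. By Corollary~\ref{c:counts}, for any $R=R(n)\to\infty$ with $R=n^{o(1)}$, a.a.s.\ the process reaches $R$ with $U\sim qR$ and $e=O(R^{1.1})$. As $R(n)$ may grow arbitrarily slowly, (R2) follows.

We claim that a.a.s.\ no two vertices ever have more than $0.6d$ common neighbours. While $R\ge d^4$ we have $U\ge R/d$ and $A\ge R^2/4d^2$. So a step creates a common neighbour of two given vertices with probability at most $8d^3/R^2$. These bounds sum to $O(1/d)$, so the probability of $d/2$ such steps is $O(1/d)^{d/2}=o(n^{-2})$. By Lemma~\ref{l:counts} with $\omega=d^5$, a.a.s.\ each vertex gains only $O(\log d)$ edges after $R$ drops below $d^4$. This proves the claim.

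Fix $R$, and let two states differ only in that the second has $r_u$ larger by 1 and $r_v$ smaller by 1. Let $W$ count the saturated vertices adjacent to $u$ but not $v$, and $W'$ those adjacent to $v$ but not $u$. Moving one of the $W$ edges from $u$ to $v$ preserves $W+W'$. By Lemma~\ref{l:switch}(a) and double counting, with $0/0=0$,
$$
\ex\Big[\frac W{W+W'};\text{ first state}\Big]=\ex\Big[\frac{W'}{W+W'};\text{ second state}\Big].
$$
Here $|W-W'|\le2R$, and $W+W'\ge d/2$ outside an event of probability $o(1)$. So the two states have the same limiting probability. Thus $\mu_R$ depends only on the graph $H$. If $U\le R-2$, we can give residue at least 2 to both ends of any available pair, and then move any edge of $H$ to that pair by Lemma~\ref{l:switch}(b). This gives (R1).
\end{proof}

Call a measure on the states with given $R$ \emph{uniform} if it depends only on $(U,e)$. The residues then form a uniformly random one of the $\binom{R-1}{U-1}$ compositions of $R$ into $U$ parts, independently of $H$. Consider one step from a non-final uniform state with $R\ge3$. Exactly $i$ specified ends of the new edge become saturated for $\binom{R-3}{U-i-1}$ compositions. The old edges form a uniformly random $e$-subset of the other $\binom U2-1$ pairs. So the new state is again uniform, and $(U,e)$ evolves by the following rules.
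\begin{itemize}
\item Draw two balls, without replacement, from an urn of $R-1$ balls of which $U-1$ are black. If $i$ of them are black, $U$ becomes $U-i$.
\item If $i=0$, then $e$ increases by 1. Otherwise the new $e$ is the number of elements that a random $e$-subset of a set of size $\binom U2-1$ has in a fixed subset of size $\binom{U-i}2$.
\end{itemize}
In the last case, for $U\ge3$, the mean of $e$ is multiplied by $\binom{U-i}2/(\binom U2-1)$. Since $\prod_{U\ge3}(1-\binom U2^{-1})>0$, the product of these multipliers while $U$ falls from $U'$ to $U''$ is
\begin{equation}\label{mult}
O\big((U''/U')^2\big).
\end{equation}

\begin{lemma}\label{l:unique}
There is at most one regular family.
\end{lemma}
\begin{proof}
Let $\mu$ and $\tilde\mu$ be regular. Run the rules from $R_1$ down to $R\ge1$, and let $R_1\to\infty$. By (R1) and (R2), $\mu_R$ is uniform and $\mu_R\{U=j\}\le\pr(1+\Bin(R-1,q)=j)$ for all $j$. The same holds for $\tilde\mu_R$.

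Fix $R_3$ and $\eps$, and let $R_2\to\infty$. Both masses at $R_2$ tend to 1. So we can couple the two chains there in such a way that, with probability $1-o(1)$, they have the same $U\ge qR_2/2$, and $e,\tilde e\le\eps R_2^2$. Continue with the same urn and with nested random subsets. By \eqref{mult}, the expectation of $|e-\tilde e|$ at $R_3$, on the event that the coupling succeeded and both chains get that far, is $O(\eps R_3^2)$. Since $\eps$ is arbitrary,
$$
\|\mu_{R_3}-\tilde\mu_{R_3}\|_1\le2\,(2-|\mu_{R_3}|-|\tilde\mu_{R_3}|).
$$
The left side cannot increase when $R_3$ decreases, and the right side tends to 0 as $R_3\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Put $a=(1+\rho)/2$ and $\eta=(1-\rho)/(1+\rho)$, so that $a(1+\eta)=1$. Start the chain of states with $\Bin(M,a)$ vertices, no edges, and independent geometric residues as in the theorem. The expectation of $(-1)^R$ is $(1-a-a\eta)^M=0$, so each parity has probability $1/2$.

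We may generate this process by examining all pairs in random order. By lack of memory, each end of a new edge becomes saturated independently with probability $q$, and the final positive residues are again independent and geometric. Toss the two coins of every pair in advance. Only the pairs with at least one success affect $V$, and each pair is of this kind with probability $1-\rho^2$. So we can instead give every pair an exponential clock of rate 1, and run until time $2\log(1/\rho)$. When the clock of two unsaturated vertices rings, both become saturated with probability $\eta$, and otherwise one does.

Now take $M$ blocks, merge each pair of blocks at rate 1, and initially mark each block independently with probability $a$. A merged block is marked if exactly one of its parts was, and with probability $1-\eta$ if both were. The number of marked blocks evolves exactly as $U$ does. Given the mergers, the marks of the current blocks are independent, each with probability $a$, because $2a(1-a)+a^2(1-\eta)=a$. As $M\to\infty$, the final number of blocks tends to $Y$ in distribution, and so the final $U$ tends to $Y'$. After conditioning on parity, the outcome has the limit law stated in the theorem.

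By Lemmas~\ref{l:regular} and~\ref{l:unique}, it remains to check that any limit family of this conditioned process is regular. Given the initial $R$, the initial state is uniform, so (R1) holds. The outcome is tight, so $|\mu_R|\to1$. The initial proportion of black balls tends to $q$ in probability. By Hoeffding's inequality for sampling without replacement, $|U/R'-q|<\eps$ at all totals $R'\ge R$, with a limiting probability that tends to 1 as $R\to\infty$. Given such a sequence of draws, with $\eps<q/2$, \eqref{mult} shows that the mean of $e$ at $R$ is $\sum_{R'\ge R}O(R^2/R'^2)=O(R)$. This proves (R2).
\end{proof}

\section{One step of the process for large $d$}\label{s:step}

From now on $d/\log n\to\infty$, and either $m\to\infty$ or $m\ge1$ is fixed. We shall follow only $U$ and $A$, and use Lemma~\ref{l:switch} to estimate their increments given $\F_s$.

\subsection{The deterministic trajectory}

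Put $N=n-1$ and $\sigma^2=dm/N$, so that $\sigma^{-2}=1/d+1/m$. For $0<y<1$ let $\theta=y/(1-y)$, $z=(Ny-d)/\sigma$, and
\begin{gather*}
B=\pr(\Bin(N,y)<d),\qquad B_1=\pr(\Bin(N-1,y)<d),\\
\Psi=\ex(d-\Bin(N,y))^+,\qquad P(y)=\int_0^y\frac{dt}{B_1(t)}.
\end{gather*}
Thus $P(y_*)=1$ and $\kappa=nB(y_*)$. Let $\nu$ and $\nu_1$ be the laws of $d-\Bin(N,y)$ and $d-\Bin(N-1,y)$, conditioned to be positive. Write $\bar r=\Psi/B$ for the mean of $\nu$, and put $h=\nu_1(1)$. Direct calculation gives
\begin{gather}
\Psi'=-NB_1,\qquad B'=-NB_1h,\qquad B_1'=-\frac{mh}{1-y}B_1,\label{derivs}\\
mB+\Psi=N(1-y)B_1,\qquad B=(1-yh)B_1,\label{idents}\\
\varrho_r:=\frac{\nu(r+1)}{\nu(r)}=\frac{d-r}{\theta(m+r+1)},\qquad \nu_1(r)=\frac{m+r}{m+\bar r}\,\nu(r).\label{ratios}
\end{gather}

\begin{lemma}\label{l:bin}
As $y$ increases, $\bar r$ decreases from $d$ to 1 and $h$ increases, and always $h\le1/\bar r$. If $z\to\infty$ and $z=o(\sigma)$, then $B_1\sim B$ and
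$$
h\sim\nu(1)\sim\frac1{\bar r}\sim\frac z\sigma,\qquad\frac{dh}{d(1/\bar r)}\to1,\qquad\log\frac1B\sim\frac{z^2}2,\qquad P(y)-y\sim\frac\sigma{znB}.
$$
\end{lemma}
\begin{proof}
The derivatives of $\bar r$ and $h$ with respect to $\log\theta$ are $-{\bf Var}_\nu\,r$ and $h(\ex_{\nu_1}r-1)$. Since $\varrho_r$ decreases, $\nu(r)\ge\nu(1)\nu([r,\infty))$. Summing over $r$ gives $h\le\nu(1)\le1/\bar r$.

In the stated range $1-\varrho_1\sim z/\sigma$. Also $\nu(r)/\nu(1)\le\varrho_1^{r-1}$, with asymptotic equality for $r=o(\sigma)$. So $\nu(1)\sim h\sim z/\sigma$, and under both laws $rz/\sigma$ converges, with all moments, to a standard exponential variable. This gives the first two claims, and $B_1\sim B$ by \eqref{idents}.

By \eqref{derivs}, $-d\log B_1/dz\sim z$, while $B_1$ is bounded away from 0 when $z$ is bounded above. Integration gives the third claim. For the last, write $P(y)-y=\int_0^y(1/B_1-1)$. The function $1-B_1$ is the distribution function of a Beta$(d,m)$ variable, with mean $d/N$ and variance at most $\sigma^2/N^2$. So the range in which $z$ is at most a constant contributes $O(\sigma/N)$. The rest contributes $(1+o(1))\sigma/(zNB_1)$, by the estimate of the logarithmic derivative.
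\end{proof}

Suppose $m\to\infty$ and put $z_0=\sqrt{2\log(m/\sigma)}=\sqrt{\log(mN/d)}$. Then $z_0\to\infty$ and $z_0=o(\sigma)$. In the range of the lemma, $1-y\sim m/n$ and $(P(y)-y)/(1-y)\sim\sigma/(zmB)$. This tends to 0 at $z=(1-\eps)z_0$ and to infinity at $z=(1+\eps)z_0$. Hence
\begin{equation}\label{kappa}
z(y_*)\sim z_0,\qquad\kappa\sim\frac{n\sigma}{mz_0},\qquad\kappa\,h(y_*)\sim\frac nm,
\end{equation}
which gives the formula for $\kappa$ in Theorem~\ref{t:large}(i). If $m$ is fixed and $\mu=N(1-y)$ is held constant, the binomial laws have Poisson limits, and
$$
N(P(y)-1)\to\int_\mu^\infty\Big(\frac1{\pr(\Po(t)\ge m)}-1\Big)dt-\mu.
$$
This gives the formula for $\kappa$ in part (ii).

Define $y_s$ by $n\Psi(y_s)=R_s$, and put $\hat U_s=nB(y_s)$. Let $s_1$ be the last step with $\hat U_s\ge\kappa/2$. Put
$$
S=mU+R,\qquad\hat S=m\hat U+R,\qquad\pi=\frac{2A}S,\qquad\gamma_s=nN(1-y_s)^2,\qquad X=\frac{2\gamma A}{S^2}.
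$$
By \eqref{idents}, $\hat S=nN(1-y_s)B_1(y_s)$. We will show that $U_s$ stays near $\hat U_s$ and $X_s$ near $1-P(y_s)$. The process ends when $X=0$.

\subsection{Typical graphs and good steps}

By passing to subsequences we may assume that one of three cases holds. In each we define a large parameter $Q$, and a scale $\ell$ for the residues.
\begin{center}
\begin{tabular}{llll}
Case 1:&$d\le n^{1/400}$;&$Q=2+d/\log n$,&$\ell=\sigma/\sqrt{\log n}$.\\
Case 2:&$d>n^{1/400}$ and $m\ge n^{3/4}$;&$Q=n$,&$\ell=\sigma$.\\
Case 3:&$m<n^{3/4}$;&$Q=n$,&$\ell=\sigma$.
\end{tabular}
\end{center}
We write $\tO(x)$ for a quantity bounded uniformly by $xQ^{o(1)}$. Put $\eps_0=10^{-4}$ and $\delta=\kappa^{-1/2}Q^{-\eps_0}$. From $\kappa=Q^{o(1)}\ell n/m$ one checks that the following are $O(\delta)$:
\begin{equation}\label{delta}
\kappa^{-3/4}\text{ and }\ell/d\text{ always};\qquad1/\ell\text{ in Cases 1 and 2};\qquad\sqrt\ell/\kappa\text{ in Case 3}.
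\end{equation}

In Case 1, let $s_0$ be a step given by Corollary~\ref{c:counts} with $\omega=Q^{100}$. Otherwise, let $s_0$ be the first step with $R\le nr_0$, where $r_0=\sigma\log^2n$.

Let $a_v$ be the number of available pairs containing $v$. Let $W_{uv}$ count the vertices other than $v$ that are adjacent to $u$ but not to $v$. Let $C$ be the adjacency matrix of the complement of $G_s$, and $J$ the all-ones matrix. Call $G_s$ \emph{typical} if the following hold, with the implicit bounds supplied by the next proof.
\begin{enumerate}
\item[(T1)] All residues are at most $r_*/2$, where $r_*=\tO(\ell)$ is a deterministic integer.
\item[(T2)] In Cases 1 and 2, $W_{uv}=\sigma^2+\tO(\sigma^2/\ell)$ for all $u\ne v$.
\item[(T3)] In Case 3, the operator norm of $C-(m/N)J$ is $\tO(\sqrt m)$, and the off-diagonal entries of $C^2$ are $\tO(1+m^2/n)$.
\item[(T4)] In Cases 2 and 3, $a_v\le4A/U+O(\log n)$ for all $v\in V$.
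\end{enumerate}

\begin{lemma}\label{l:typical}
With probability $1-O(Q^{-15})$, the process reaches step $s_0$, every $G_s$ with $s\ge s_0$ is typical, and at step $s_0$
\begin{equation}\label{start}
U/\hat U=1+O(Q^{-8}),\qquad X=1-P(y_{s_0})+O(Q^{-8}).
\end{equation}
\end{lemma}
\begin{proof}
Until a vertex is saturated, the process is the Erd\H os--R\'enyi process. Estimates transfer to it from the binomial random graph at the cost of a factor $O(n)$ in the failure probability. The estimates for random graphs below fail with probability $O(n^{-20})$.

In Cases 2 and 3, Chernoff's bound puts all residues at step $s_0$ in $[r_0/2,2r_0]$. At that step it also gives (T2) and the second part of (T3). The first part of (T3) at $s_0$ follows from the matrix Bernstein inequality~\cite{Tr}. This says that independent centred symmetric $n\times n$ matrices $C_i$ with $\|C_i\|\le1$ and $\|\sum\ex C_i^2\|\le v$ satisfy $\pr(\|\sum C_i\|\ge t)\le2n\exp(-t^2/(2v+2t/3))$. We use one matrix for each pair, and $v=O(m+r_0)$. The later edges form a graph of maximum degree at most $2r_0$, so (T1)--(T3) persist. At step $s_0$ we have $U=n$ and $2A=S$, while $B$ and $B_1$ are $1-O(n^{-10})$. This gives \eqref{start}.

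For (T4), fix $u,v$ and $s$, and consider the process in which $u$ and $v$ have no degree bound. A history in which both have degree below $d$ has the same probability in the two processes. In the new process, Lemma~\ref{l:switch}(a) holds without any proviso. So, given the history up to these moves, $a_u+a_v$ is determined and $a_u-a_v$ is a sum of at most $a_u+a_v$ independent uniform signs. By Hoeffding's inequality, the probability that $u,v\in V$ and $a_u>2a_v+c_1\log n$ is $O(n^{-24})$, for a suitable constant $c_1$. Take a union bound, and average over $v\in V$.

In Case 1, consider the earlier step at which $R$ is a large constant times $n\sqrt{d\log n}$. There all residues are positive and $O(\sqrt{d\log n})$, and all codegrees are $O(\log n)$. This gives (T2) from that step on. The laws $\Po(\la)$ and $\Bin(N,\la/N)$ agree on $[0,d]$ up to a factor $1+O(d^2/n)$. So at $y=\la/N$ we have $nB=\omega+O(1)$ and $n\Psi=\sum\beta_j+O(1)$. Lemma~\ref{l:bin} gives $z=\Theta(\sqrt{\log n})$ and $1/q(\la)=O(\ell)$. As $dB/d\Psi=h\le1$, we get $\hat U_{s_0}=\omega+O(\omega^{0.85})$. Corollary~\ref{c:counts} now yields (T1) and the first part of \eqref{start}. It also gives $X=1+O(\omega^{-0.9})$, while $P(y_{s_0})=O(d/n+\ell/\omega)$.
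\end{proof}

Call a step $s$ with $s_0\le s<s_1$ \emph{good} if
\begin{equation}\label{good}
A>0,\quad|U/\hat U-1|\le\kappa^{-1/3},\quad X\le2(1-y_s),\quad\pr(G_s\text{ is not typical}\mid\F_s)\le Q^{-10}.
\end{equation}
This is determined by $\F_s$. By Lemma~\ref{l:typical} and Doob's maximal inequality, a.a.s.\ the last condition holds at all steps from $s_0$ on.

Put $\alpha=mU/n$. At a good step, $R/U$ is bounded away from 1, and
\begin{equation}\label{sizes}
U\ge\kappa/3,\qquad R/U=\ell Q^{o(1)},\qquad\pi=O(U/n),\qquad\ell=\tO(\alpha).
\end{equation}
The second relation holds because $\bar r$ is monotone and is $\ell Q^{o(1)}$ at both $s_0$ and $s_1$. The third holds because $\pi=XS/\gamma\le3B_1$, and $B_1=O(B)$ by \eqref{idents}. If $G_s$ is also typical, then $\max_va_v=\tO(\alpha)$. This follows from (T4), or from $a_v\le U$ in Case 1.

\subsection{Saturation of a vertex}

For the rest of this section fix a good step, and let $\ex$ denote expectation given $\F_s$. Let $(u,w)$ be the next edge, with its ends in random order. Let $\chi_u$ and $\chi_w$ be the indicators of $r_u=1$ and $r_w=1$, and put $\chi^+=\chi_u+1/\ell$. Define $h_s=h(y)$, where $y$ solves $\bar r(y)=R/U$.

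\begin{lemma}\label{l:hazard}
For $\phi=1$ and for $\phi=\chi_w$, we have $\ex[\phi(\chi_u-h_s)]=\tO(\delta/\ell+1/A)$.
\end{lemma}
\begin{proof}
Here $\theta,h,\nu,\nu_1$ refer to the $y$ just defined. Write $x(r)=d-r$ and $b(r)=m+r$. Then $x_v=x(r_v)$ and $b_v=b(r_v)$ are the degrees of $v$ in $G_s$ and in its complement. Write $\nabla f(r)=f(r)-f(r-1)$.

\medskip\noindent\emph{Two test functions.} For $M=N$ and $M=N-1$, let
$$
I_M(r)=\int_y^1\Big(\frac ty\Big)^{d-r}\Big(\frac{1-t}{1-y}\Big)^{M-d+r}\frac{dt}t\qquad(0\le r\le d).
$$
This is a mixture of decreasing geometric sequences, so it is decreasing and convex. Integration by parts gives $\theta(M-d+r)I_M(r-1)-(d-r)I_M(r)=1$ for $r\ge1$. Define
$$
g(r)=\frac{I_N(0)-I_N(r)}{I_N(0)-I_N(r_*)},\qquad f(0)=0,\qquad f(r)=\frac{I_{N-1}(r)}{I_{N-1}(0)}\quad(r\ge1).
$$
Then $g$ is increasing and concave, $g(0)=0$, $g(r_*)=1$, and $0\le f\le1$. For some $c_0>0$ and all $1\le r\le d$,
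\begin{align}
x(r)g(r)-\theta b(r)g(r-1)&=c_0(\bar r-r),\label{geq}\\
x(r)f(r)-\theta(b(r)-1)f(r-1)&=\theta m({\bf 1}\{r=1\}-h).\label{feq}
\end{align}
Indeed, the recurrence gives both equations up to an additive constant. The left sides have mean zero under $\nu$ and $\nu_1$ respectively, by \eqref{ratios} and telescoping, and this determines the constants. Since $\bar r=R/U$, equation \eqref{geq} implies the exact identity
\begin{equation}\label{bath}
\sum_{v\in V}x_vg(r_v)=\theta\sum_{v\in V}b_vg(r_v-1).
\end{equation}

Comparison with a geometric law gives $\varrho_1\ge1-1/\bar r$. Also $\varrho_{r_*}\le1$, because $r_*\ge2\bar r$. As $\varrho_1/\varrho_{r_*}=1+O(r_*/\sigma^2)$, it follows that $\theta b(r)-x(r)=\tO(d/\ell)$ for $1\le r\le r_*$. In particular $\theta m=\tO(d)$. Equation \eqref{geq} at $r=r_*$, with $\nabla g\ge0$, now gives $c_0\bar r=\tO(d/\ell)$. At $r=1$ it then gives $g(1)=\tO(1/\ell)$. Using concavity of $g$, and \eqref{feq} with $h\le1/\bar r$, we get for $1\le r\le r_*$
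\begin{equation}\label{grad}
\nabla g(r)=\tO(1/\ell),\qquad\nabla f(r)=\tO({\bf 1}\{r=1\}+1/\ell).
\end{equation}

\medskip\noindent\emph{The switching identity.} Let $T=\sum_{v\in V}g(r_v)$. For $v\in V\setminus\{u,w\}$ put $T_v=T-g(r_u)-g(r_v)-g(r_w)$, $W'_{vu}=W_{vu}-1+C_{vw}$, and
$$
\Phi_v=W_{uv}f(r_u)g(r_v-1)-W'_{vu}f(r_u-1)g(r_v).
$$
Consider single moves of Lemma~\ref{l:switch}(a) with third vertex different from $w$. They keep $uw$ available and preserve $\phi$ and $T_v$. If $r_v\ge2$, there are $W_{uv}$ ways to move an edge from $u$ to $v$. If $r_u\ge2$, there are $W'_{vu}$ ways to move one back. Since $f(0)=g(0)=0$, double counting gives
\begin{equation}\label{switchid}
\ex\Big[\phi\sum_{v\in V\setminus\{u,w\}}\frac{\Phi_v}{\sigma^2T_v}\Big]=0.
\end{equation}
As $g(1)\le g(r)\le rg(1)$ for $r\ge1$, the sum is always $O(dR/\sigma^2U)=O(Q^2)$. So atypical graphs contribute only $O(Q^{-8})$, and we assume below that $G_s$ is typical. Then $T\ge R/r_*\ge UQ^{-o(1)}$ by concavity, and $T-3\le T_v\le T$.

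\medskip\noindent\emph{The main term.} For all vertices $i,j$, define
$$
\xi_{ij}=b_ib_j/N-(C^2)_{ij}-C_{ij},\qquad\eta_{ij}=b_i/N-C_{ij}.
$$
Then $W_{uv}=x_ub_v/N+\xi_{uv}$ and $W'_{vu}=x_v(b_u-1)/N+\xi_{uv}-\eta_{vw}$. Hence $\Phi_v=\Phi^0_v+\Phi^1_v$, where
\begin{align*}
\Phi^0_v&=\big(x_ub_vf(r_u)g(r_v-1)-x_v(b_u-1)f(r_u-1)g(r_v)\big)/N,\\
\Phi^1_v&=\xi_{uv}\big(\nabla f(r_u)g(r_v)-f(r_u)\nabla g(r_v)\big)+\eta_{vw}f(r_u-1)g(r_v).
\end{align*}
In $\Phi_v$, the coefficients $W_{uv}$ and $W'_{vu}$ are $\tO(\sigma^2)$ and differ by $\tO(\ell)$. The same holds for their counterparts in $\Phi_v^0$, even if $v\in\{u,w\}$. By \eqref{grad} and $\ell\le\sigma$, both $\Phi_v$ and $\Phi^0_v$ are $\tO(\sigma^2\chi^+)$. So, at a cost of $\tO(\chi^+/U)$ in \eqref{switchid}, we may replace $T_v$ by $T$ and sum $\Phi^0_v$ over all of $V$. By \eqref{bath} and \eqref{feq},
$$
\sum_{v\in V}\Phi^0_v=\frac mN(\chi_u-h)\sum_{v\in V}x_vg(r_v)=\sigma^2T(\chi_u-h)\big(1+\tO(\ell/d)\big).
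$$
In view of \eqref{delta}, all errors so far are $\tO(\delta\chi^+)$.

\medskip\noindent\emph{The error term.} In Cases 1 and 2, (T2) gives $\xi_{uv}=\tO(\sigma^2/\ell)$, and $|\eta_{vw}|\le1$. So $\sum_v\Phi^1_v/\sigma^2T=\tO(\chi^+/\ell)=\tO(\delta\chi^+)$.

In Case 3 we need cancellation. Write ${\bf b}=C{\bf 1}$. Then $C^2-{\bf bb}^\top/n=C(I-J/n)C$, and $I-J/n$ is a projection which annihilates $J$. So (T1) and (T3) give $\|\xi\|=\tO(m)$ and $\|\eta\|=\tO(\sqrt m)$. Entries are bounded by norms, so the terms $v=u,w$ may again be included at cost $\tO(\chi^+/U)$. Fix $G_s$, and let $\langle\cdot\rangle$ denote the average over the $2A$ choices of $(u,w)$. A vertex $v$ occurs $a_v$ times in each role. By the norm bounds and \eqref{grad},
$$
\Big\langle\phi\sum_{v\in V}\Phi^1_v\Big\rangle
=\tO\bigg(\frac{m\sqrt U}A\Big(\sum_{v\in V}a_v^2\big({\bf 1}\{r_v=1\}+1/\ell\big)^2\Big)^{1/2}\bigg)
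=\tO\bigg(m\sqrt{\frac{U\langle\chi^+\rangle\max_va_v}A}\bigg).
$$
Divide by $\sigma^2T$ and use (T4). Since $\langle\chi^+\rangle\ge1/\ell$, the result is
$$
\tO\bigg(\frac{\sqrt{\langle\chi^+\rangle}}U+\sqrt{\frac{\langle\chi^+\rangle}{AU}}\bigg)
=\tO\Big(\frac{\sqrt\ell}U\langle\chi^+\rangle+\frac1A\Big)=\tO\Big(\delta\langle\chi^+\rangle+\frac1A\Big).
$$

In all cases, then, $\ex[\phi(\chi_u-h)]=\tO(\delta\,\ex\chi^++1/A)$. Taking $\phi=1$ shows that $\ex\chi^+=\tO(1/\ell+1/A)$, and substituting this completes the proof.
\end{proof}

\subsection{Loss of available pairs}

If $u$ becomes saturated, then $a_u-1$ available pairs besides $uw$ are lost. Put $\zeta_u=\chi_u(a_u-1-m\pi)$, and define $\zeta_w$ likewise.

\begin{lemma}\label{l:loss}
We have $\ex\zeta_u=\tO(\delta\alpha\,\ex\chi^+)$ and $\ex\zeta_u^2=\tO(\alpha^2\ell^{-1}\ex\chi^+)$. If $m\le n^{0.01}$, then moreover
\begin{equation}\label{binmom}
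\ex\zeta_u^2=m\pi(1-\pi)\ex\chi_u+O(n^{-0.9}),\qquad\ex\zeta_u,\ \ex\zeta_u\chi_w,\ \ex\zeta_u\zeta_w=O(n^{-0.9}).
\end{equation}
\end{lemma}
\begin{proof}
We derive exact identities between expectations and then estimate their terms on typical graphs. Atypical graphs are negligible by \eqref{good}. Indeed, in Case 1 every $a_v$ is $O(\alpha)$, and in the other cases $Q=n$ and all the variables involved are $O(n^4)$.

Take $v\in V\setminus\{u,w\}$. Let $\Gamma_u$ and $\Gamma_v$ be the sets of non-neighbours of $u$ and $v$ outside $\{u,v,w\}$. Let $b'_u,b'_v,c$ be the sizes of $\Gamma_u$, $\Gamma_v$, $\Gamma_u\cap\Gamma_v$, and let $a'_u,a'_v,c'$ be the sizes of their intersections with $V$. Thus
$$
a_u-a'_u=b_u-b'_u=1+C_{uv},\qquad a_v-a'_v=b_v-b'_v=C_{uv}+C_{vw}.
$$
Condition on the history up to those moves of Lemma~\ref{l:switch}(a) between $u$ and $v$ which avoid $w$ and preserve all degrees. Then $\Gamma_u\setminus\Gamma_v$ is a uniformly random subset of $\Gamma_u\triangle\Gamma_v$ of given size. So $a'_u-a'_v$ has conditional variance at most $a'_u+a'_v$, and conditional mean
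$$
e_v=\frac{(a'_u+a'_v-2c')(b'_u-b'_v)}{b'_u+b'_v-2c}\qquad(\text{with }0/0=0).
$$
In a typical graph $e_v=\tO(\alpha/\ell)$. This is because, by (T2) or (T3), the denominator is at least $\sigma^2$ unless $m=\tO(1)$, and in that case $|e_v|\le a'_u+a'_v$ suffices.

The average of $a'_v$ over $v$ is $2A/U+O(1)=m\pi+\tO(\alpha/\ell)$, since $2A/U-m\pi=(2A/U)(R/S)$. Averaging over $v$, and using Jensen's inequality for the square, we get
$$
\ex\zeta_u=\tO(\alpha\ell^{-1}\ex\chi^+),\qquad\ex\zeta_u^2=\tO\big((\alpha+\alpha^2/\ell^2)\ex\chi^+\big).
$$
By \eqref{sizes} and \eqref{delta}, this proves the second claim, and also the first in Cases 1 and 2.

In Case 3, rearranging the formula for $e_v$ gives
$$
\ex\Big[\chi_u\sum_v(b'_va'_u-b'_ua'_v)\Big]=\ex\Big[\chi_u\sum_v\big(ce_v+c'(b'_v-b'_u)\big)\Big].
$$
When $r_u=1$, the sum on the left is $S(a_u-1)-2Am+\tO(m\alpha)$. On the right, $\sum_vc'=\tO(\alpha^2)$ and $b'_v-b'_u=\tO(\sqrt m)$. Also $\sum_vc=\tO(m^2)$ by (T1), and $\sum_vc=\tO(U+Um^2/n)$ by (T3). Together these give $\sum_vc=\tO(U^{1/4}m^{3/2}+Um^2/n)$. Dividing by $S\ge mU$, we obtain
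$$
\ex\zeta_u=\tO\big(\alpha(U^{-3/4}+\sqrt m/n)\ex\chi^+\big)=\tO(\delta\alpha\,\ex\chi^+).
$$

Finally let $m\le n^{0.01}$ and $k=a_u-1$. Call $v\in V$ \emph{far} if its distance from $u$ in the complement exceeds 2. All but $\tO(m^2)$ vertices of $V$ are far. If $v$ is far and $r_u=1$, there are $(m-k)a_v$ ways to exchange a saturated non-neighbour of $u$ with an unsaturated non-neighbour of $v$. This raises $k$ by 1 and keeps $v$ far. There are $k(b_v-a_v)$ exchanges in the opposite direction that avoid $w$. Apply Lemma~\ref{l:switch}(a), sum over far $v$, and divide by $S$. For any function $\psi=O(m)$ of $k$, which may also depend on $r_w$ and $a_w$, we get
$$
\ex\Big[\chi_u\big((m-k)\pi\psi(k)-k(1-\pi)\psi(k-1)\big)\Big]=\tO(m^5/S)=O(n^{-0.9}).
$$
The choices $\psi=1$, $\chi_w$, $\zeta_w$ and $k-m\pi$ give \eqref{binmom}.
\end{proof}

\section{From single steps to the final graph}\label{s:large}

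In this section we prove Theorem~\ref{t:large}. Condition on $\F_{s_0}$ and assume \eqref{start}. Let $\tau\le s_1$ be the first step from $s_0$ on that is not good. All processes are stopped at $\tau$, and all sums are over steps $s_0\le s<\tau$. We write $\Delta$ for the increment from $s$ to $s+1$, and $O_p$, $o_p$ for bounds in probability. We use the martingale central limit theorem in the following form~\cite[Chapter~3]{HH}. If martingales start at 0, have increments uniformly $o(1)$, and have sums of conditional variances tending in probability to a constant $v$, then their final values tend in distribution to ${\cal N}(0,v)$.

\subsection{The number of unsaturated vertices}

Let $Z=U-\hat U$ and $\hat h_s=h(y_s)$. Let $M$ be the martingale with $M_{s_0}=0$ and increments $\Delta U-\ex(\Delta U\mid\F_s)$. We have $\Delta U=-\chi_u-\chi_w$, and $\Delta\hat U=-2\hat h_s+O(\Delta\hat h_s)$ by \eqref{derivs}. Since $A$ decreases strictly, $\sum1/A=\tO(1)$. Also $\sum\Delta\hat h_s\le1$ and $\sum1/(\ell\hat U)=\tO(\sum1/R)=\tO(1)$. So Lemma~\ref{l:hazard} gives
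\begin{equation}\label{Zeq}
\Delta Z=-2(h_s-\hat h_s)+\Delta M+\varepsilon_s,\qquad\ex\big((\Delta M)^2\mid\F_s\big)=2h_s(1-h_s)+\varepsilon'_s,
\end{equation}
where $\sum(|\varepsilon_s|+|\varepsilon'_s|)/\hat U_s=\tO(\delta)$.

First consider Cases 2 and 3. By Lemma~\ref{l:bin}, $h_s-\hat h_s$ has the sign of $Z_s$. Summing from the last change of sign of $Z$, we get $\max_{i\le s}|Z_i|\le2\max_{i\le s}|M_i|+\tO(n\delta)$. Also $\ex M_s^2\le2\ex(n-U_s)\le2(n-\hat U_s)+2\ex|Z_s|$. With Doob's inequality these give
\begin{equation}\label{early}
\ex\max_{i\le s}|Z_i|=O\Big(\sqrt{n-\hat U_s}\Big)+\tO(n\delta).
\end{equation}

This suffices when $m$ is fixed. Suppose now that $m\to\infty$, in any of the three cases. Put $t_s=\kappa/\hat U_s\le2$ and $D_s=\sqrt\kappa\,Z_s/\hat U_s$. In Case 1 let $s'=s_0$. Otherwise let $s'$ be the first step with $\hat U\le n(\kappa/n)^{\eps_0/2}$. Then $t_{s'}\to0$ and $1/t_{s'}=O(Q^{100})$. By \eqref{start} or \eqref{early},
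\begin{equation}\label{Dearly}
\ex\max_{s\le s'}|D_s|=O\big(t_{s'}^{\eps_0/3}\big).
\end{equation}

The asymptotic part of Lemma~\ref{l:bin} applies uniformly for $s\ge s'$. It gives $h_s-\hat h_s=(1+o(1))Z_s/R_s$ and $\Delta\log t_s=(2+o(1))/R_s$. Put $\M_s=\sqrt\kappa\sum_{s'\le i<s}\Delta M_i/\hat U_{i+1}$. Then \eqref{Zeq} becomes
$$
\Delta D=\Delta\M+o(1)D_s\,\Delta\log t_s+\sqrt\kappa\,\varepsilon_s/\hat U_{s+1}.
$$
It also shows that, for $s'\le s\le\tau$,
\begin{equation}\label{qv}
\sum_{s'\le i<s}\ex\big((\Delta\M_i)^2\mid\F_i\big)=t_s-t_{s'}+o(t_s).
\end{equation}
By the discrete Gronwall inequality, for some deterministic $\eps\to0$,
$$
\max_{s\ge s'}|D_s-\M_s|\le(3/t_{s'})^{\eps}\big(|D_{s'}|+\tO(Q^{-\eps_0})\big)+\eps\sum_{s\ge s'}(3/t_s)^\eps|\M_s|\,\Delta\log t_s.
$$
By \eqref{qv}, $\ex|\M_s|=O(\sqrt{t_s})$. Together with \eqref{Dearly}, this shows that the right side has expectation $o(1)$. Hence
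\begin{equation}\label{DM}
\max_{s\ge s'}|D_s-\M_s|=o_p(1),\qquad\max_s|D_s|=O_p(1).
\end{equation}

\subsection{The number of available pairs}

We have $\Delta S=-2-m(\chi_u+\chi_w)$ and $\Delta A-\pi\Delta S=2\pi-1-\zeta_u-\zeta_w$. Write $\Delta P=P(y_{s+1})-P(y_s)$. By \eqref{derivs}, $\log B_1$ changes by $O(1/R)$ in a step, and so
$$
\Delta P=\frac{2\gamma}{\hat S^2}\big(1+O(1/R)\big),\qquad\frac{\Delta\gamma}\gamma=-\frac4{\hat S}\big(1+O(1/R)\big).
$$
The relative changes of $S$ and $\gamma$ are $O(1/U)$, and $\gamma/S^2=O(U^{-2})$. Expanding $X=2\gamma A/S^2$ gives
$$
\Delta X+\Delta P=\Big(\frac{2\gamma}{\hat S^2}-\frac{2\gamma}{S^2}+\frac{4X}S-\frac{4X}{\hat S}\Big)-\frac{2\gamma}{S^2}(\zeta_u+\zeta_w)+O\Big(\frac{|\Delta A|+\pi|\Delta S|}{U^3}\Big).
$$
The last numerator has conditional mean $\tO(\alpha\,\ex(\chi^+\mid\F_s))$. For $j=1,2$ we have $\sum\chi^+U^{-j}=\tO(\kappa^{1-j})$, because $U$ decreases whenever $\chi_u=1$, and $1/\ell=\tO(U/R)$. By Lemma~\ref{l:loss}, the remainders and the conditional means of the $\zeta$-terms therefore have absolute values with expected sum $\tO(\delta m/n)$. Using $S-\hat S=mZ$ to simplify the bracket, we get uniformly for $s\le\tau$
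\begin{equation}\label{Xeq}
X_s-1+P(y_s)=\sum_{i<s}2(1-\pi_i+o(1))\frac{mZ_i}{\hat S_i}\Delta P_i+M'_s+o_p\Big(\frac m{n\sqrt\kappa}\Big).
\end{equation}
Here $0\le\pi_i\le1$, and $M'$ is the martingale obtained by centring and summing the terms $-2\gamma S^{-2}(\zeta_u+\zeta_w)$.

By Lemma~\ref{l:loss}, the variance of $M'$ is $\tO(m^2/(n^2\kappa\ell))$. If $m\le n^{0.01}$, then \eqref{binmom} and $\pi=O(U/n)$ give the bound $O(m/(n\kappa^2))$ instead. By \eqref{kappa}, $n/(m\kappa)\to0$ when $m\to\infty$. So $\max|M'|$ is $o_p(m/(n\sqrt\kappa))$ if $m\to\infty$, and $O_p(n^{-3/2})$ if $m$ is fixed.

To bound the sum in \eqref{Xeq}, put $\mu_s=N(1-y_s)$. Steps with $\mu_s\ge2m$ occur only in Cases 2 and 3. For these, $B_1$ is bounded away from 0, and $n-\hat U_s\le4n/\mu_s$ by Chebyshev's inequality. Thus $\hat S=\Theta(n\mu_s)$ and $\Delta P=O(|\Delta\mu_s|/n)$. By \eqref{early}, for $L\ge2m$,
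\begin{equation}\label{veryearly}
\ex\sum_{\mu_s\ge L}\frac{m|Z_s|}{\hat S_s}\Delta P=O\Big(\frac m{n\sqrt{nL}}\Big)+\tO\Big(\frac{\delta m}n\Big).
\end{equation}
Lemma~\ref{l:bin} and \eqref{kappa}, or the Poisson limit when $m$ is fixed, show that $P(y_{s_1})-1$ and $1-y_{s_1}$ are both positive and of order $m/n$. As $P(y)\ge y$, the steps with $\mu_s<2m$ have $\sum\Delta P=O(m/n)$. Also $m|Z|/\hat S\le|Z|/\hat U$. With \eqref{early} and \eqref{DM}, we conclude that uniformly for $s\le\tau$,
\begin{equation}\label{track}
Z_s/\hat U_s=O_p(\kappa^{-1/2}),\qquad X_s=1-P(y_s)+O_p\Big(\frac m{n\sqrt\kappa}\Big).
\end{equation}
Hence a.a.s.\ the last three conditions in \eqref{good} hold at $\tau$. Moreover a.a.s.\ $\tau<s_1$, since $X\ge0$. So a.a.s.\ $A_\tau=0$: the process ends at $\tau$, with $K=U_\tau$ and $X_\tau=0$.

\subsection{The limit laws}

\begin{proof}[Proof of Theorem~\ref{t:large}(i)]
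For $s\ge s'$ we have $\pi=o(1)$ and $\hat S\sim m\hat U$. By \eqref{derivs}, Lemma~\ref{l:bin} and \eqref{kappa},
$$
\Delta P\sim\frac{\Delta t_s}{\kappa\hat h_s}\sim\frac{z_0}{z(y_s)}\cdot\frac mn\,\Delta t_s.
$$
Since $z(y_s)^2\sim2\log(n/\hat U_s)$, the ratio $z_0/z(y_s)$ is bounded, and it tends to 1 when $t_s$ is bounded away from 0. By \eqref{Dearly} and \eqref{veryearly}, the steps before $s'$ contribute $o_p(m/(n\sqrt\kappa))$ to \eqref{Xeq}. Recall that $P=1$ corresponds to $t=1$. So \eqref{Xeq} at $s=\tau$, together with \eqref{DM}, gives
$$
\sqrt\kappa\,(t_\tau-1)=2\sum_{s\ge s'}\M_s\,\Delta t_s+o_p(1).
$$
In particular $t_\tau\to1$ in probability. As $K=(\kappa+\sqrt\kappa D_\tau)/t_\tau$, summation by parts yields
$$
\frac{K-\kappa}{\sqrt\kappa}=\M_\tau-2\sum_{s\ge s'}\M_s\,\Delta t_s+o_p(1)=\sum_{s\ge s'}(2t_{s+1}-1)\,\Delta\M_s+o_p(1).
$$
The last sum is a martingale with increments $O(\kappa^{-1/2})$. By \eqref{qv}, its conditional variances sum to $\int_0^1(2t-1)^2dt+o_p(1)=1/3+o_p(1)$. This proves the limit law. Finally, a.a.s.
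$$
R_\tau=\hat U_\tau\,\bar r(y_\tau)\sim\frac{\kappa\sigma}{z_0}\sim\frac d{\log(mn/d)},
$$
and $\Gf$ has $(dn-R_\tau)/2$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large}(ii)]
By \eqref{derivs}, $d\hat U/dP=-nNB_1^2h$. So for a constant $c_m>0$,
\begin{equation}\label{Kfixed}
K-\kappa=Z_\tau-(c_m+o_p(1))\,n^2\big(X_\tau-1+P(y_\tau)\big),
\end{equation}
which is $O_p(\sqrt n)$ by \eqref{track}.

Fix a large $L$, and let $s_L$ be the first step with $\mu_s\le L$. The expected number of vertices saturated by then is $O(n/L)$. By \eqref{early}, \eqref{veryearly} and \eqref{binmom}, both $Z$ and $n^2(X-1+P)$ are $O_p(\sqrt{n/L})+o_p(\sqrt n)$ at step $s_L$, with the first bound uniform in $L$.

There are $O(n)$ later steps, and $\mu_s$ stays in a compact subinterval of $(0,\infty)$. In this range $h_s-\hat h_s=(h'(\mu_s)+o(1))Z_s/R_s$, where $h'\ge0$ is the continuous Poisson limit of $dh/d(1/\bar r)$. By \eqref{track}, $\pi_s=(1-P)B_1/(1-y)+o_p(1)$, evaluated at $y_s$. The limit of this expression lies strictly between 0 and 1 for $\mu>\mu_*$. So \eqref{Zeq} and \eqref{Xeq} are linear recursions whose coefficients are asymptotically deterministic. Solve the first, substitute into the second, and use \eqref{Kfixed}. This gives
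$$
\frac{K-\kappa}{\sqrt n}=\frac1{\sqrt n}\sum_{s\ge s_L}\big(p_1(\mu_s)\Delta M_s+p_2(\mu_s)\tilde\zeta_s\big)+O_p\Big(\frac{\log L}{\sqrt L}\Big)+o_p(1),
$$
where $\tilde\zeta_s$ is $\zeta_u+\zeta_w$ minus its conditional mean. The functions $p_1,p_2$ are continuous and independent of $L$, and $p_2=\lim2c_mn^2\gamma/\hat S^2>0$. The factor $\log L$ arises because $Z_{s_L}$ enters each later $Z_s$ with a coefficient in $[0,1]$, and $n^2\sum_{s\ge s_L}\Delta P/\hat S=O(\log L)$.

By \eqref{Zeq} and \eqref{binmom}, up to errors with sum $o(n)$, the variables $\Delta M_s$ and $\tilde\zeta_s$ are conditionally uncorrelated, with variances $2h_s(1-h_s)$ and $2h_sm\pi(1-\pi)$. Also $\mu_\tau\to\mu_*$ in probability. So the conditional variances of the displayed martingale form a convergent Riemann sum, and the martingale tends to a centred normal law. Its variance $v(L)$ is positive and increases with $L$. It is bounded, because $K-\kappa=O_p(\sqrt n)$. Letting $L\to\infty$ completes the proof, with $v_m=\lim v(L)$.
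\end{proof}

\section{Concluding Remarks}

For $d/\log n\to\infty$ we have shown that saturation is unlikely, but we have not estimated how unlikely. This is a large deviation question, which the method of Section~\ref{s:large} does not reach.

\begin{problem}
Find the asymptotics of $\log(1-\pr(F))$ when $d/\log n\to\infty$.
\end{problem}

The constant $v_m$ in Theorem~\ref{t:large}(ii) is given by an integral which we have not evaluated. It would also be interesting to locate the threshold for saturation in the hypergraph $d$-processes discussed in~\cite{RW23}.

\end{document}
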